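\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\de}{\partial}
\newcommand{\ac}[1]{{#1}^{\mathrm{ac}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Oscillating arcs and the differential B\'ezout problem]{Oscillating arcs and the B\'ezout problem\\ for partial differential equations}
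\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a component of the solution set of a system of algebraic partial differential equations in $m$ independent variables depends on arbitrary functions of $m-c$ variables. How many such functions can there be? Kolchin answered this question for $c=1$. We answer it for $c=2$ and one unknown: for arbitrary nonlinear equations of order at most $e$, the sharp bound is $e^2$. For several unknowns we obtain a bound quadratic in the order, and the sharp bound when the system contains a determined subsystem. For every $c$, we show that there is a bound independent of $m$. The proofs use a closure operation on ideals defined by formal arcs of rapidly oscillating functions.
\end{abstract}

\maketitle

\section{Introduction}

Ritt proved that a finite-dimensional component of a system of ordinary differential equations, of orders $e_1,\dots,e_n$ in the $n$ unknowns, has dimension at most $e_1+\dots+e_n$ \cite{Rit50}. For partial differential equations in $m$ independent variables, the size of a component is measured by its codimension $c$ and its typical dimension $a$. Informally, its general point depends on $a$ arbitrary functions of $m-c$ variables. Kolchin extended Ritt's bound to all components of codimension one \cite[Chapter~IV, \S17]{Kol73}, and asked for bounds in higher codimension \cite{Kol68}. We call this the \emph{B\'ezout problem}.

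Much is known when the equations are linear. The formula that Kolchin conjectured is false, and for one unknown and order $e$ the correct bound in codimension two is $e^2$; see \cite[\S5.6]{KLMP99}. Kondratieva proved a quadratic bound in codimension two for several unknowns \cite{Kon18}, and Grigoriev gave a bound that is doubly exponential in the codimension \cite{Gri05}. One cannot pass to nonlinear systems simply by linearizing, because along a singular component the linearized system can have many more solutions than the component has tangent vectors. The existence of comparable estimates for nonlinear systems is recorded as open in \cite{Kon18}. The closest result is due to Le\'on S\'anchez \cite{LS19}, who found computable bounds in terms of $m$, $n$ and the order, and proved the bound $e^2$ for one unknown when $m=2$.

Here we solve the problem in codimension two for one unknown and all $m$. If the equations have order at most $e$, and one of them is nonzero of order at most $d$, then every component of codimension two satisfies
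\[
a\le de.
\]
Nothing is assumed on the number or the degrees of the equations, and the component may consist of singular solutions. For $n$ unknowns we prove that $a\le \frac{4^n-1}{3}e^2$. If the system contains a determined subsystem, this improves to the sharp bound $a\le\sum_{i\le j}e_ie_j$ (Theorem~\ref{th:main}). In arbitrary codimension, we prove that $a$ is bounded in terms of $c$, $n$ and $e$ alone (Theorem~\ref{th:all-codim}). This last bound is very large, and we do not obtain a doubly exponential estimate in general.

The idea is to count orders only with respect to $c$ of the derivations, and to treat differential algebraic dependence with respect to the other $m-c$ as if it were algebraic dependence. To justify this, we deform the generic point of the component along formal arcs whose coefficients oscillate so rapidly that every nonzero linear operator in the last $m-c$ derivations becomes invertible. The differential polynomials that vanish on all such arcs on which a given set vanishes form the \emph{arc closure} of the set. This is a differential analogue of the closure operation of de Fernex, Ein and Ishii \cite{dFEI18}, and as in their work the arcs must be allowed to have nilpotent coefficients. Modulo arc closure we prove a coherence criterion in the manner of Rosenfeld \cite{Ros59} and Pierce \cite{Pie14}, and the bounds follow by counting monomials in $c$ variables.

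\section{The B\'ezout problem}

Let $K$ be a field of characteristic zero with a set $\Delta=\{\de_1,\dots,\de_m\}$ of commuting derivations, and let $R=K\{y_1,\dots,y_n\}$ be the ring of differential polynomials. Our reference for differential algebra is \cite{Kol73}.

Throughout the paper we fix integers $e_1,\dots,e_n\ge0$ and a set $\Sigma\subset R$ whose elements have order at most $e_i$ in $y_i$ for every $i$. We also fix a \emph{component} $\fp$ of $\Sigma$, that is, a minimal prime over the differential ideal $[\Sigma]$. It is a differential ideal. We write $F$ for the fraction field of $R/\fp$, and $f\mapsto f(\eta)$ for the map $R\to F$.

For $s\gg0$, the transcendence degree of $K(\de^\alpha\eta_i : |\alpha|\le s,\ 1\le i\le n)$ over $K$ is a polynomial in $s$, the \emph{Kolchin polynomial} of $\fp$. We disregard the trivial case where it is zero, and write its leading term as
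\[
a\,\frac{s^{m-c}}{(m-c)!}.
\]

\begin{defi}
The integer $c$ is the \emph{codimension} of $\fp$, and $a$ is its \emph{typical dimension}.
\end{defi}

\begin{problem}[B\'ezout Problem]\label{pr:bezout}
Given $c$, bound $a$ in terms of $e_1,\dots,e_n$.
\end{problem}

If $c=0$ then $a\le n$, so we assume that $c\ge1$. Our first step is to express $a$ as a number of monomials. Let
\[
\Pi=\{\de_{c+1},\dots,\de_m\},
\]
and let $\Theta$ be the monoid generated by $\de_1,\dots,\de_c$. By a \emph{variable} we mean an element $v=\de_1^{\alpha_1}\cdots\de_c^{\alpha_c}y_i$. Thus $R$ is the ring of differential polynomials with respect to $\Pi$ in the variables. The \emph{weight} of $v$ is
\[
\wt(v):=\alpha_1+\dots+\alpha_c-e_i.
\]
We order the variables by comparing the tuples $(\wt(v),-\alpha_c,\dots,-\alpha_2,i)$ lexicographically. Each variable has finitely many predecessors. For $j\le c$ we have $v<\de_jv$, and $v<w$ implies $\de_jv<\de_jw$.

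Let $R_{\le v}$ be the $K$-subalgebra generated by the elements $\pi w$, where $w\le v$ and $\pi$ ranges over the monomials in $\Pi$. Let $F_{\le v}\subset F$ be the field generated by its image, and define $F_{<v}$ in the same way. For $f\in R$, the linearization of $f$ in the variable $v$ is the operator
\[
\ell_v(f):=\sum_\pi\frac{\de f}{\de(\pi v)}(\eta)\,\pi\ \in F[\Pi].
\]
Recall that the ring of linear differential operators over a differential field is an Ore domain, so its modules have a rank and a torsion submodule.

\begin{defi}
An \emph{equation for $v$} is an element $f\in\fp\cap R_{\le v}$ such that $\ell_v(f)\ne0$. The variable $v$ is \emph{principal} if it has an equation, and \emph{parametric} otherwise. We denote by $L$ the set of principal variables.
\end{defi}

\begin{lem}\label{th:principal}
Let $v$ be a variable.
\begin{enumerate}
\item If $f$ is an equation for $v$ and $\theta\in\Theta$, then $\theta f$ is an equation for $\theta v$. In particular, $\Theta L=L$.
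\item If $v$ is parametric, then the elements $\pi v(\eta)$ are algebraically independent over $F_{<v}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\le c$, the chain rule gives $\de_jf\in R_{\le\de_jv}$ and $\ell_{\de_jv}(\de_jf)=\ell_v(f)$, which proves~(1). If the elements $\pi v(\eta)$ are algebraically dependent over $F_{<v}$, choose a nonzero relation of least total degree. Since the characteristic is zero, one of its partial derivatives is nonzero, and by minimality it is not a relation. Clearing denominators, we obtain an equation for $v$.
\end{proof}

Replacing $\de_1,\dots,\de_m$ by their transforms under a matrix in $\GL_m(\Q)$ changes neither the orders nor the Kolchin polynomial. We call such a change \emph{general} if the matrix lies in a suitable nonempty Zariski open subset of $\GL_m$ over $F$. General changes exist, since $\GL_m(\Q)$ is Zariski dense. The next proposition is a form of \cite[Chapter~II, \S13, Theorem~7]{Kol73}.

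\begin{prop}\label{th:count}
After a general change of derivations, there are exactly $a$ parametric variables.
\end{prop}

\begin{proof}
Following Johnson \cite{Joh69}, we regard $\Omega=\Omega_{F/K}$ as an $F[\Delta]$-module with $\de_j(dx)=d(\de_jx)$. Filter it by the spans of the elements $d(\de^\alpha\eta_i)$ with $|\alpha|\le s$. For large $s$, the dimensions of these spans are given by the Kolchin polynomial. Therefore $\gr\Omega$ is a finitely generated graded $F[\xi_1,\dots,\xi_m]$-module of dimension $m-c$ and multiplicity $a$. After a general change it is finite over $F[\xi_{c+1},\dots,\xi_m]$, so the filtration is a good filtration of $\Omega$ as an $F[\Pi]$-module. The rank of such a module is the coefficient of $s^{m-c}/(m-c)!$ in its Hilbert polynomial, which is $a$.

On the other hand, the differentials $dv(\eta)$ of the parametric variables are independent over $F[\Pi]$ by Lemma~\ref{th:principal}. If $f$ is an equation for $v$, then
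\[
\ell_v(f)\,dv(\eta)=-\sum_{w<v}\ell_w(f)\,dw(\eta).
\]
By induction on $v$, the quotient of $\Omega$ by the submodule generated by the parametric differentials is torsion. Hence the rank of $\Omega$ is the number of parametric variables.
\end{proof}

\section{Oscillating arcs and arc closures}

The results of this section and the next do not require the derivations to be general.

\begin{defi}
An \emph{oscillating algebra} is the completion $B=\prod_{j\ge0}B_j$ of a commutative graded $F$-algebra with $B_0=F$, together with an extension of $\Delta$ to commuting derivations of degree zero, such that every nonzero operator in $F[\Pi]$ acts bijectively on $B_j$ for all $j\ge1$. We write $B_{\ge j}=\prod_{i\ge j}B_i$.
\end{defi}

The basic example is the formal high-frequency expansion of geometric optics.

\begin{eg}\label{eg:wkb}
Let $A=F(\xi_{c+1},\dots,\xi_m)((h))$, where the indeterminates $\xi_l$ and $h$ are constants and the derivations act coefficientwise. Let
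\[
B=F+tA[[t]],\qquad
\de_lt=\begin{cases}0&\text{if } l\le c,\\ \xi_lh^{-1}t&\text{if } l>c.\end{cases}
\]
If $P\in F[\Pi]$ has order $s$ and principal symbol $\sigma\ne0$, then for $b\in A$ and $j\ge1$ we have
\[
P(bt^j)=h^{-s}\big(j^s\sig(\xi)\,b+hP_j(b)\big)t^j,
\]
where $P_j$ is an operator that does not decrease the $h$-adic order. Since $j^s\sigma(\xi)\neq0$, a geometric series inverts $P$ on $At^j$. Thus $B$ is an oscillating algebra. It is also an integral domain.
\end{eg}

\begin{defi}
An \emph{arc} is a $K$-algebra homomorphism $\phi\colon R\to B$ to an oscillating algebra that commutes with $\Pi$ and satisfies $\phi(f)\equiv f(\eta)$ modulo $B_{\ge1}$ for all $f$. The \emph{arc closure} of a subset $I\subset\fp$ is
\[
\ac I:=\{f\in R\mid \phi(f)=0\text{ for every arc $\phi$ such that }\phi(I)=0\}.
\]
\end{defi}

An arc is not required to commute with $\de_1,\dots,\de_c$. Giving one is therefore the same as choosing, for every variable $v$, an arbitrary value $\phi(v)\in v(\eta)+B_{\ge1}$. The set $\ac I$ is an ideal stable under $\Pi$, the operation preserves inclusions, and $I\subset\ac I=\ac{(\ac I)}\subset\fp$.

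The following property is the reason for allowing nilpotents in $B$.

\begin{prop}\label{th:derivative}
For every $I\subset\fp$ and $\de\in\Delta$, we have $\de(\ac I)\subset\ac{(I\cup\de I)}$.
\end{prop}

\begin{proof}
Let $\phi\colon R\to B$ be an arc vanishing on $I\cup\de I$. The map $\delta=\phi\circ\de-\de\circ\phi$ is a derivation along $\phi$. It vanishes on $K$ and on $I$, commutes with $\Pi$, and takes values in $B_{\ge1}$. Let $\epsilon$ be a constant of degree zero with $\epsilon^2=0$. Then $B\oplus\epsilon B_{\ge1}$ is an oscillating algebra, and $\phi+\epsilon\delta$ is an arc with values in it that vanishes on $I$. For $f\in\ac I$ we obtain $\phi(f)=\delta(f)=0$, and hence $\phi(\de f)=0$.
\end{proof}

Arcs satisfy an implicit function theorem in which no initial conditions appear.

\begin{lem}\label{th:hensel}
Let $f$ be an equation for $v$, and let $B$ be an oscillating algebra. Given values $\phi(w)\in w(\eta)+B_{\ge1}$ for all $w<v$, there is a unique value $\phi(v)\in v(\eta)+B_{\ge1}$ such that $\phi(f)=0$.
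\end{lem}

\begin{proof}
For any choice of $\phi(v)$ we have $\phi(f)\in B_{\ge1}$. By Taylor's formula, adding an element $b\in B_{\ge j}$ to $\phi(v)$, where $j\ge1$, changes $\phi(f)$ by $\ell_v(f)\,b$ modulo $B_{\ge j+1}$. Since $\ell_v(f)$ is bijective on $B_j$, the homogeneous components of $\phi(v)$ can be chosen successively, and in only one way.
\end{proof}

As a consequence of the same bijectivity, one equation for each principal variable is enough up to arc closure.

\begin{prop}\label{th:generate}
Let $v$ be a variable, and suppose that $I\subset\fp$ contains an equation $f_w$ for every principal variable $w\le v$. Then $\fp\cap R_{\le v}\subset\ac I$.
\end{prop}

\begin{proof}
Write $S=R_{\le v}$, $\fq=\fp\cap S$, $E=F_{\le v}$ and $D=E[\Pi]$. Since $\fq$ is stable under $\Pi$, the conormal space $C=(\fq/\fq^2)\otimes_SE$ is a left $D$-module. The extension $E/K$ is separable, so the conormal map
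\[
C\longrightarrow\Omega_{S/K}\otimes_SE=\bigoplus_{w\le v}D\,dw,
\qquad g\longmapsto\sum_{w\le v}\ell_w(g)\,dw,
\]
is injective. It is $D$-linear by the chain rule.

Let $C'\subset C$ be the $D$-submodule generated by the classes of the $f_w$. We claim that $C/C'$ is torsion. Take a nonzero $x\in C$, and let $w$ be the largest variable such that $dw$ occurs in its image. Up to a nonzero scalar, $x$ is the class of some $g\in\fq$. The relation $\sum_{u\le w}\ell_u(g)\,du(\eta)=0$ in $\Omega_{E/K}$ shows that the elements $\pi w(\eta)$ are algebraically dependent over $F_{<w}$. Hence $w$ is principal by Lemma~\ref{th:principal}. By the Ore condition, there are nonzero $P,Q\in D$ such that the image of $Px-Qf_w$ involves only variables smaller than $w$. The claim follows by induction on $w$.

Now let $\phi\colon R\to B$ be an arc vanishing on $I$. We know that $\phi(\fq)\subset B_{\ge1}$. Suppose that $\phi(\fq)\subset B_{\ge j}$ for some $j\ge1$, and for $g\in\fq$ let $\lambda(g)\in B_j$ be the component of degree $j$ of $\phi(g)$. The map $\lambda$ commutes with $\Pi$ and satisfies $\lambda(fg)=f(\eta)\lambda(g)$ for $f\in S$. It therefore induces a $D$-linear map $C/C'\to B_j$. As $B_j$ is torsion free, $\lambda=0$, and so $\phi(\fq)\subset B_{\ge j+1}$. We conclude that $\phi(\fq)=0$.
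\end{proof}

\section{Coherent truncations}

So far we have not used that $\fp$ is a component of $\Sigma$. We now turn this hypothesis into a combinatorial restriction on $L$. For an integer $k$, let $G_k$ be the finite set of principal variables of weight at most $k$, and let
\[
L_k:=\Theta G_k\subset L.
\]

\begin{defi}
For $w\in L_k$, let $\Gamma_w$ be the graph whose vertices are the indices $i\le c$ such that $w\in\de_iL_k$, two distinct vertices $i,j$ being adjacent if $w\in\de_i\de_jL_k$. We say that $L$ is \emph{coherent at $k$} if $\Gamma_w$ is connected for every $w\in L_k$ of weight greater than $k$.
\end{defi}

This says that the monomial module $L_k$ has no minimal first syzygy of weight greater than $k$. When $\Pi$ is empty, the next theorem is essentially the criterion used in \cite{Pie14,GLS18,LS19}.

\begin{thm}\label{th:persistence}
If $k\ge0$ and $L$ is coherent at $k$, then $L=L_k$.
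\end{thm}

\begin{proof}
Choose an equation $f_u$ for every $u\in G_k$. For $w\in L_k$, set
\[
T_w=\{\theta f_u\mid u\in G_k,\ \theta\in\Theta,\ \theta u=w\}.
\]
By Lemma~\ref{th:principal}, this is a nonempty set of equations for $w$. Let $I$ be the union of all the sets $T_w$, and let $I_{<w}$ be the union of the sets $T_{w'}$ with $w'<w$. We call $p,q\in T_w$ \emph{equivalent} if
\[
\ac{(I_{<w}\cup\{p\})}=\ac{(I_{<w}\cup\{q\})}.
\]

We first prove, by induction on $w$, that all elements of $T_w$ are equivalent. If $\wt(w)\le k$, then for every $p\in T_w$ the set $I_{<w}\cup\{p\}$ contains an equation for each principal variable up to $w$. By Proposition~\ref{th:generate}, its arc closure contains $T_w$, as required.

Suppose that $\wt(w)>k$. For a vertex $i$ of $\Gamma_w$, write $w=\de_iw_i$ with $w_i\in L_k$. Since $w\notin G_k$, the set $T_w$ is the union of the sets $\de_iT_{w_i}$. If $p,q\in T_{w_i}$, then $q\in\ac{(I_{<w_i}\cup\{p\})}$ by induction. The sets $I_{<w_i}$, $\{p\}$ and $\de_iI_{<w_i}$ are all contained in $I_{<w}$, so Proposition~\ref{th:derivative} gives
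\[
\de_iq\in\ac{(I_{<w}\cup\{\de_ip\})}.
\]
By symmetry, all elements of $\de_iT_{w_i}$ are equivalent. If $i$ and $j$ are adjacent, say $w=\de_i\de_jw'$ with $w'\in L_k$, then $\de_iT_{w_i}$ and $\de_jT_{w_j}$ both contain the nonempty set $\de_i\de_jT_{w'}$. Since $\Gamma_w$ is connected, the induction is complete.

Assume now that there is a variable $v\in L\setminus L_k$. We define an arc $\phi$ with values in the algebra $B$ of Example~\ref{eg:wkb}, one variable at a time in increasing order. Set $\phi(v)=v(\eta)+t$, and $\phi(w)=w(\eta)$ for every other variable $w\notin L_k$. For $w\in L_k$, pick one element of $T_w$ and use Lemma~\ref{th:hensel} to choose $\phi(w)$ so that $\phi$ vanishes on it. By what we have just proved, if $\phi$ vanishes on $I_{<w}$ then it vanishes on all of $T_w$. Hence $\phi(I)=0$.

The set $I$ is stable under $\de_1,\dots,\de_c$, so $\ac I$ is a differential ideal by Proposition~\ref{th:derivative}. The elements of $\Sigma$ involve only $\Pi$-derivatives of variables of weight at most $0$. As $k\ge0$, Proposition~\ref{th:generate} gives $\Sigma\subset\ac I$. Therefore
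\[
[\Sigma]\subset\ac I\subset\ker\phi\subset\fp.
\]
Since $B$ is a domain and $\fp$ is a minimal prime over $[\Sigma]$, it follows that $\ker\phi=\fp$.

Finally, the uniqueness in Lemma~\ref{th:hensel} shows inductively that $\phi(w)=w(\eta)$ for all $w<v$. The variable $v$ has an equation, and $\phi$ vanishes on it. The same uniqueness forces $\phi(v)=v(\eta)$, which contradicts the definition of $\phi$.
\end{proof}

\section{The B\'ezout problem revisited}

From now on the derivations are general. For each $i$, we identify the principal variables $\theta y_i$ with the monomials of a monomial ideal $J_i\subset\Q[\xi_1,\dots,\xi_c]$. By Proposition~\ref{th:count}, these ideals have finite colength, and $a$ is the sum of their colengths.

We start with codimension two, where we examine the growth of Hilbert functions, as is done in \cite{LS19}.

\begin{prop}\label{th:two}
Suppose that $c=2$, and let $d_i$ be the least degree of a monomial in $J_i$. Then
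\begin{equation}\label{eq:bound}
a\le\sum_id_ie_i+\sum_{i<j}d_id_j.
\end{equation}
Moreover, if the indices are relabeled so that $d_1-e_1\le\dots\le d_n-e_n$, then
\begin{equation}\label{eq:initial}
d_j\le e_j+d_1+\dots+d_{j-1}\quad\text{for all } j.
\end{equation}
\end{prop}

\begin{proof}
Consider first one monomial ideal $J\subset\Q[\xi_1,\xi_2]$ of finite colength and least degree $d$. Let $h(s)$ be the number of monomials of degree $s$ outside $J$, with $h(-1)=0$. Define
\[
\delta(s)=h(s-1)-h(s)\ \text{ for } s\ge d,\qquad \delta(s)=0\ \text{ for } s<d.
\]
The ideal has $\delta(d)+1$ monomials of degree $d$. For $s>d$, divide its monomials of degree $s-1$ into maximal runs of consecutive monomials. Multiplying by $\xi_1$ and $\xi_2$ lengthens each run by one, and the lengthened runs are disjoint. It follows that $\delta(s)\ge0$ for all $s$. Since $h(d-1)=d$ and $h$ is eventually zero, summation by parts gives
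\begin{equation}\label{eq:sum}
\sum_s\delta(s)=d,\qquad \sum_sh(s)=\sum_ss\,\delta(s)-\binom d2.
\end{equation}

Suppose that $\delta(s)=0$, and let $J'$ be the ideal generated by the monomials of $J$ of degree at most $s$. There are three possibilities.
\begin{enumerate}
\item We have $s<d$ and $J'=0$.
\item We have $s=d$, and $J'$ is generated by one monomial $\mu$.
\item We have $s>d$, the monomials of $J$ of degree $s-1$ form a single run, and they generate those of degree $s$. If $\mu$ is their greatest common divisor, then $J'$ agrees with $(\mu)$ in all degrees $\ge s-1$.
\end{enumerate}
In each case, if $w$ is a monomial of degree greater than $s$ such that $w/\xi_1$ and $w/\xi_2$ are in $J'$, then $w/(\xi_1\xi_2)\in J'$. If in addition $J=J'$, then finiteness of the colength excludes the first case and forces $\mu=1$ in the other two. We then have $d\le s$, and $\delta(s')=0$ for all $s'\ge s$.

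We apply this to the ideals $J_i$, with corresponding functions $\delta_i$. Call an integer $k$ a \emph{drop} if $\sum_i\delta_i(k+e_i)>0$, and call this sum its multiplicity. If $k\ge0$ is not a drop, then the previous paragraph shows that $L$ is coherent at $k$, and so $L=L_k$ by Theorem~\ref{th:persistence}. We obtain the following statement:
\begin{itemize}
\item[$(*)$] If $k\ge0$ is not a drop, then no larger integer is a drop, and $d_i-e_i\le k$ for all $i$.
\end{itemize}

By \eqref{eq:sum}, there are $N=\sum_id_i$ drops counted with multiplicity, say $k_1\le\dots\le k_N$. By $(*)$, every integer $k$ with $0\le k<k_j$ occurs among $k_1,\dots,k_{j-1}$. Thus $k_j\le j-1$. Using \eqref{eq:sum} again, we get
\[
a=\sum_{j=1}^Nk_j+\sum_id_ie_i-\sum_i\binom{d_i}2
\le\sum_id_ie_i+\binom N2-\sum_i\binom{d_i}2,
\]
which is \eqref{eq:bound}.

For the second assertion, $(*)$ shows that every $k$ with $0\le k<d_j-e_j$ is a drop. An index $i$ contributing to it satisfies $d_i-e_i\le k$, and therefore $i<j$. These indices contribute $d_1+\dots+d_{j-1}$ drops in all, and \eqref{eq:initial} follows.
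\end{proof}

\begin{defi}
We say that $\fp$ \emph{contains a determined system} if there are $f_1,\dots,f_n\in\fp$, of order at most $e_j$ in $y_j$ for every $j$, such that
\[
\det\Big(\sum_{|\alpha|=e_j}\frac{\de f_i}{\de(\de^\alpha y_j)}(\eta)\,\xi^\alpha\Big)_{i,j}\ne0
\quad\text{in } F[\xi_1,\dots,\xi_m].
\]
\end{defi}

The $f_i$ need not belong to $\Sigma$, and no condition is imposed on the remaining equations. We can now prove the main result.

\begin{thm}\label{th:main}
Let $\Sigma\subset K\{y_1,\dots,y_n\}$ have order at most $e_i$ in $y_i$, and let $e=\max_ie_i$. Let $\fp$ be a component of $\Sigma$ of codimension two and typical dimension $a$.
\begin{enumerate}
\item If $n=1$, then $a\le e^2$. More precisely, if $\fp$ contains a nonzero element of order at most $d$, then $a\le de$.
\item For every $n$, we have $a\le\frac{4^n-1}{3}\,e^2$.
\item If $\fp$ contains a determined system, then $a\le\sum_{i\le j}e_ie_j$.
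\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). With the labeling of Proposition~\ref{th:two}, induction using \eqref{eq:initial} gives
\[
d_j\le e_j+d_1+\dots+d_{j-1}\le2^{j-1}e.
\]
Hence \eqref{eq:bound} yields
\[
a\le\sum_jd_j(e_j+d_1+\dots+d_{j-1})\le\sum_j4^{j-1}e^2=\frac{4^n-1}{3}\,e^2.
\]

The first assertion of (1) is the case $n=1$. If $\fp$ contains a nonzero element of order at most $d$, then by Lemma~\ref{th:principal} the variables of order at most $d$ cannot all be parametric. Thus $d_1\le d$, and \eqref{eq:bound} gives $a\le de$.

In (3), since the derivations are general, we may assume that the determinant does not vanish at $\xi=(1,0,\dots,0)$. The Jacobian matrix of $f_1,\dots,f_n$ with respect to the variables $v_j=\de_1^{e_j}y_j$ is then invertible at $\eta$. So the elements $v_j(\eta)$ are algebraic over the field generated by the values of the other derivatives occurring in the $f_i$. Each of these other derivatives is either a $\Pi$-derivative of a variable of negative weight, or a variable of weight zero involving $\de_2$. All these variables are smaller than every $v_j$. By Lemma~\ref{th:principal}, each $v_j$ is principal. Therefore $d_j\le e_j$, and we conclude by \eqref{eq:bound}.
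\end{proof}

The bounds in (1) and (3) are attained by the usual linear examples; compare \cite{KLMP99,Kon18}.

\begin{eg}
The system $\de_1^dy=\de_2^ey=0$ has codimension two and typical dimension $de$. For positive integers $e_1,\dots,e_n$ with sum $s$, consider the $n+1$ equations
\[
\de_1^{e_1}y_1=0,\qquad
\de_1^{e_j}y_j=\de_2^{e_{j-1}}y_{j-1}\quad(2\le j\le n),\qquad
\de_2^{e_n}y_n=0.
\]
The first $n$ form a determined system. The matrix of symbols presents a module $M$ over $S=\Q[\xi_1,\xi_2]$, and $M$ has finite length because $\xi_1^s$ and $\xi_2^s$ are maximal minors up to sign. The system thus has codimension two, and its typical dimension is the length of $M$. From the resolution
\[
0\to S(-s)\to S^{n+1}\to\bigoplus_jS(e_j)\to M\to0
\]
we find that this length is $\frac12\big(s^2+\sum_je_j^2\big)=\sum_{i\le j}e_ie_j$.
\end{eg}

\begin{rmk}
The classical coherence criterion, which counts orders with respect to all the derivations, does not suffice for Theorem~\ref{th:main}. Take $m=3$, $n=1$ and $e=3$, and consider the ideal
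\[
(x^3,\ x^2y,\ x^2z^2,\ xy^4,\ xy^3z^2,\ xy^2z^4,\ xyz^6,\ xz^8,\ y^{10})\subset\Q[x,y,z].
\]
For $3\le s\le9$, its generators of degree at most $s$ have a minimal syzygy of degree $s+1$, so that criterion does not exclude it as a set of principal derivatives. However, it has codimension two and multiplicity $10>e^2$.
\end{rmk}

In higher codimension, Theorem~\ref{th:persistence} combines with the antichain argument of \cite{Pie14,GLS18} to remove the number of derivations from Problem~\ref{pr:bezout}.

\begin{thm}\label{th:all-codim}
There is a computable function $b(c,n,e)$ with the following property. For every $m$, every component of codimension $c$ of a system of order at most $e$ in $n$ unknowns and $m$ derivations has typical dimension at most $b(c,n,e)$.
\end{thm}

\begin{proof}
We may assume that $c\ge1$ and $e_1=\dots=e_n=e\ge1$. Call a principal variable \emph{minimal} if it is not a proper $\Theta$-derivative of another one. We claim that if $s\ge e$ and no minimal variable has order in the interval $(s,2s]$, then none has order greater than $s$.

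By Theorem~\ref{th:persistence}, it is enough to show that $L$ is coherent at $k=2s-e$. Let $w\in L_k$ have order greater than $2s$, and let $i,j$ be vertices of $\Gamma_w$. Choose minimal variables $u,u'$ of order at most $s$ such that $w\in\de_i\Theta u$ and $w\in\de_j\Theta u'$. Their least common derivative $u''$ has order at most $2s$, so $w\in\de_l\Theta u''$ for some $l$. Each of $i$ and $j$ is equal or adjacent to $l$ in $\Gamma_w$. This proves the claim.

List the minimal variables as $u_1<u_2<\cdots$. By the claim, $u_j$ has order at most $2^je$. Consider all finite sequences in $\N^c\times\{1,\dots,n\}$ that satisfy these bounds and in which no term is a derivative of an earlier one. They form a finitely branching tree that depends only on $c,n,e$, and that has no infinite branch by Dickson's lemma. By K\H{o}nig's lemma the tree is finite, and its height $N$ can be computed by enumeration. Each $J_i$ is therefore generated in degrees at most $2^Ne$. Having finite colength, it contains the $2^Ne$-th power of each of $\xi_1,\dots,\xi_c$. Hence $a\le n(2^Ne)^c$.
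\end{proof}

We do not know whether the factor $4^n$ in Theorem~\ref{th:main} is necessary. Nor do we know whether the function $b$ can be taken as small as in the linear case.

\begin{problem}
Does the bound $a\le\sum_{i\le j}e_ie_j$ hold for every component of codimension two? Can one take $b(c,n,e)=(2ne)^{2^{O(c)}}$ for $e\ge1$?
\end{problem}

\end{document}
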